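# Large universes from nonlocal volume terms in asymptotically safe gravity: exact solution of the truncated flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reuter and Saueressig found numerically that the renormalization group (RG) running of a nonlocal $V\ln V$ term can produce very large universes without fine-tuning. They kept two couplings, held Newton's constant fixed and started at the Planck scale. We solve the truncated flow exactly for an arbitrary convex initial function of the volume $V$, with running Newton constant. The nonlocal term places the effective couplings next to the separatrix of the Einstein-Hilbert flow. We obtain the radius of the resulting $S^4$ in closed form, with an error bound. For $V\ln V$ it is exponentially larger than the two-coupling calculation predicts, and for $V\ln\ln V$ couplings of order $0.1$ suffice. In pure gravity these trajectories extend to $k\to\infty$ and converge to the non-Gaussian fixed point. We also determine which initial actions are attracted by the $\sqrt V$ fixed points.

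## I. Introduction

The effective average action $\Gamma_k$ contains the effect of all fluctuations with momenta above $k$ and obeys an exact flow equation [1,2]. In the Einstein-Hilbert truncation of gravity this flow has a non-Gaussian fixed point (NGFP) and a Gaussian fixed point (GFP). They are joined by a separatrix, on which the renormalized cosmological constant vanishes [3]. A universe as large as ours requires a trajectory extremely close to this separatrix [4]. This is the form which the cosmological constant problem takes in the RG setting.

Taylor and Veneziano [5] proposed to avoid the tuning by a nonlocal action

$$
\Gamma=\frac{1}{16\pi G}\,[-E+2F(V)],\qquad V=\int d^4x\sqrt g,\qquad E=\int d^4x\sqrt g\,R. \tag{1.1}
$$

A sphere of radius $r$ has $V=\sigma r^4$ and $E=12\sigma r^2$, with $\sigma=8\pi^2/3$. It is stationary if $3/r^2=F'(V)$. For $F=\bar\lambda V+\frac12\bar uV\ln V$, with $\bar\lambda<0$ and small $\bar u>0$, this gives

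$$
r\approx(e\sigma)^{-1/4}\exp(-\bar\lambda/2\bar u). \tag{1.2}
$$

Reuter and Saueressig [6,7] derived a partial differential equation for $F_k(V)$ at constant $G$. They projected it onto $\bar\lambda_k$ and $\bar u_k$ and found numerically that the running strongly amplifies (1.2). The projection is an expansion in $\bar u\ln V$, which is not small at the radius (1.2). The solution of the full equation, the running of $G$, the connection to the NGFP, and the basin of attraction of the fixed points $F\propto\sqrt V$ were left open.

Later work has taken other routes. Machado and Saueressig [8] studied $\ln R$ and $R^{-n}$ terms numerically and found an infrared (IR) attractor in the first case. Wetterich [9] used the approach to the pole of the graviton propagator to drive the cosmological constant to zero. Vacuum energy sequestering [10] and related models [11] cancel the vacuum energy by global constraints. To our knowledge the questions left open in [6] have not been answered.

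In this paper we answer them within a truncation in which $\Gamma_k$ is an arbitrary function of $V$ and $E$. Let the action at the initial scale $\hat k$ be (1.1) with a convex function $\hat F$, and let $s_c$ be the cosmological constant of the separatrix at $\hat k$. We show that the renormalized action has a stable sphere whose radius is, to leading order,

$$
\boxed{\;r_c=\Big(\frac{V_c}{\sigma J}\Big)^{1/4},\qquad \hat F'(V_c)=s_c .\;} \tag{1.3}
$$

The constant $J>0$ depends only on the local flow. As in [6], "stable" means a minimum with respect to $r$. At the scale $k\sim1/r_c$ the relative error is $O(r_c^{-2}\ln r_c)$ for the $V\ln V$ action. Bounded vacuum energy contributions from lower scales change only $s_c$ and $J$.

Our method has well-known antecedents. Trading a multi-local action for a variable coupling is the $\alpha$-parameter construction of wormhole physics [12], and it also underlies Fisher's treatment of constrained critical systems [13]. The Hamiltonian form of RG equations is due to Dolan [14], and characteristics have been used to solve large-$N$ flows [15].

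Section II derives the flow equation and Section III solves it. Section IV establishes (1.3) and compares it with [6]. Section V connects the solution to the NGFP, and Section VI treats the $\sqrt V$ fixed points. The Appendix discusses the cutoff of the constant conformal mode, for which we have to depart from [6].

## II. Flow equation with a running Newton constant

We work in four dimensions and make the ansatz $\Gamma_k={\cal F}_k(V,E)$, supplemented by the harmonic gauge fixing and ghost terms of [2]. It defines the background-dependent effective couplings

$$
\rho=8\pi\,\partial_V{\cal F}_k,\qquad Z=-16\pi\,\partial_E{\cal F}_k,\qquad \lambda=\frac{\rho}{k^2Z},\qquad g=\frac{k^2}{Z}. \tag{2.1}
$$

The field equation is Einstein's equation with $G=1/Z$ and cosmological constant $\Lambda=\rho/Z$. The gauge fixing term and the cutoff are normalized with the background value of $Z$.

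The second variation of ${\cal F}_k$ is the Einstein-Hilbert one with the couplings (2.1), plus a quadratic form in $\delta V$ and $\delta E$. On a sphere, with $\phi$ the trace of the metric fluctuation,

$$
\delta V=\frac12\int d^4x\sqrt g\,\phi,\qquad \delta E=\frac R4\int d^4x\sqrt g\,\phi .
$$

Hence the second derivatives of ${\cal F}_k$ affect only the constant mode of $\phi$. We use the "type A" cutoff of [2,6] for all other modes and let it vanish on this one. The traces are then the Einstein-Hilbert traces with one mode omitted.

We make two standard approximations. The scale derivative is not applied to the factor $Z$ in the cutoff. The heat kernel expansion is kept to first order in the curvature and read as an identity in $V$ and $E$. With $t=\ln(k/\hat k)$, the traces computed in [2] give

$$
\partial_t{\cal F}_k=\frac{k^4V}{8\pi}\,a(\lambda)-\frac{k^2E}{16\pi}\,b(\lambda)+\gamma(\lambda). \tag{2.2}
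$$

Here $\gamma=-1/(1-2\lambda)$ subtracts the omitted mode. In terms of the threshold functions of [2],

$$
\begin{aligned}
a&=\tfrac1\pi\big[5\Phi^1_2(-2\lambda)-4\Phi^1_2(0)\big],\\
b&=\tfrac1{3\pi}\big[18\Phi^2_2(-2\lambda)-5\Phi^1_1(-2\lambda)+4\Phi^1_1(0)+6\Phi^2_2(0)\big].
\end{aligned} \tag{2.3}
$$

Setting $b=0$ freezes Newton's constant. Eq. (2.2) then becomes the equation of [6] without its constant-mode term (A.1).

Sections III and IV use few properties of (2.3). We allow $a,b,\gamma$ to depend continuously on $k$ as well. We assume that they and their first two $\lambda$-derivatives are continuous and uniformly bounded in the *strip* $|\lambda|\le1/4$, and that $a''$ has a positive lower bound there. The sharp cutoff of [6] and the optimized cutoff [16] satisfy this. Matter with a prescribed running is also covered, since a vacuum energy $m^4$ generated at $k\sim m$ is a bounded, $\lambda$-independent contribution to $a$.

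## III. RG flow for an arbitrary initial function

From now on $\hat k=1$. The initial action is (1.1) with $G=\hat g=1/\hat Z$ and a twice continuously differentiable $F=\hat F$, where $\hat F''>0$. We first solve (2.2) and then estimate the solution near the separatrix.

### A. The exact solution

Let $\rho_k(s)$, $Z_k(s)$, $c_k(s)$ solve the ordinary differential equations

$$
\dot\rho=k^4a,\qquad \dot Z=k^2b,\qquad \dot c=\gamma,\qquad (\rho,Z,c)\big|_{k=1}=(s\hat Z,\hat Z,0), \tag{3.1}
$$

where the dot denotes $\partial_t$. This is the Einstein-Hilbert trajectory with initial cosmological constant $s$. In dimensionless form,

$$
\dot\lambda=-2\lambda+gh,\qquad \dot g=g(2-gb),\qquad h\equiv a-\lambda b. \tag{3.2}
$$

Define $\hat V(s)$ by $\hat F'(\hat V)=s$, and put

$$
\Psi_k(s;V,E)=\frac{\rho_k(s)V}{8\pi}-\frac{Z_k(s)E}{16\pi}+c_k(s)+W(s),\qquad W=\frac{\hat Z}{8\pi}\big[\hat F(\hat V)-s\hat V\big]. \tag{3.3}
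$$

For each fixed $s$, $\Psi$ solves (2.2). We denote $s$-derivatives by subscripts and write $P=\rho_s$, $Q=Z_s$. The condition $\Psi_s=0$ reads

$$
PV-\tfrac12QE+8\pi c_s=\hat Z\,\hat V. \tag{3.4}
$$

Wherever $\Psi_{ss}\ne0$, it locally determines $s=s_k(V,E)$. Set

$$
{\cal F}_k(V,E)=\Psi_k\big(s_k(V,E);V,E\big). \tag{3.5}
$$

Since $\Psi_s=0$, this function has the same first derivatives in $t,V,E$ as $\Psi$ at fixed $s$. It therefore solves (2.2). At $k=1$, eq. (3.4) gives $V=\hat V$, so the initial condition holds too.

Conversely, consider any $C^2$ solution with these initial data. Write (2.2) as $\partial_t{\cal F}=H\equiv I\cdot\beta(p)+\gamma(p)$, where $I=(V,E)$ and $p=\nabla{\cal F}$. Along a characteristic $\dot I=-\partial H/\partial p$, differentiation gives

$$
\dot p=\beta(p),\qquad \frac{d}{dt}({\cal F}-p\cdot I)=\gamma,\qquad \frac{d}{dt}(p_s\cdot I+c_s)=0. \tag{3.6}
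$$

For a characteristic starting at volume $\hat V$, these are (3.1), (3.5) and (3.4), with $s=\hat F'(\hat V)$. Thus (3.5) is the unique solution in the region reached by characteristics from $k=1$. The relations (3.6) do not require convexity.

### B. The separatrix condition

We need one property of the local flow. We assume that there is a value $s_c$ whose trajectory satisfies, for all $0<k\le1$,

$$
|\lambda|<\tfrac14,\qquad Z\ge Z_{\min}>0,\qquad P\ge P_{\min}>0. \tag{3.7}
$$

On this trajectory $\rho\to0$ as $k\to0$. Hence $\rho=O(k^4)$ and $\lambda=O(k^2)$, so it is the separatrix. In Section V we prove (3.7) for pure gravity and all $\hat g\le1$. Here we verify it in two other cases.

Differentiating $\rho=k^2Z\lambda$ gives

$$
\lambda_s=\frac{P-\lambda k^2Q}{k^2Z},\qquad \lambda_{ss}=\frac{\rho_{ss}-\lambda k^2Z_{ss}}{k^2Z}-\frac{2Q\lambda_s}{Z}. \tag{3.8}
$$

The pair $(X,Y)=(P,k^2Q)$ therefore starts at $(\hat Z,0)$ and obeys

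$$
\dot X=ga'(X-\lambda Y),\qquad \dot Y=2Y+gb'(X-\lambda Y). \tag{3.9}
$$

The term $2Y$ is a damping term when $k$ decreases.

*Arbitrary $a,b$ and small $\hat g$.* In the strip $Z=\hat Z[1+O(\hat g)]$ and $g|h|<1/2$. By (3.2), a trajectory which reaches $\lambda=\pm1/4$ leaves the strip transversally as $k$ decreases. The values $s\in[-\frac14,\frac14]$ which leave through the two edges form disjoint, nonempty, relatively open sets. So some $s_c$ never leaves. Eq. (3.9) gives $P=\hat Z[1+O(\hat g)]$, which proves (3.7).

*Constant $G$ with $\hat g\max|a|<1$, the maximum taken over the strip.* The Volterra equation
$$\Lambda_k=\hat g\int_0^k dk'\,k'^3\,a(\Lambda_{k'}/k'^2)$$
has an integrable Lipschitz constant, and its Picard iterates stay inside the strip. Its solution is the separatrix, and $P=\hat Z\exp(-\int_t^0ga'\,dt')$ is bounded below. For the sharp cutoff of [6], $\pi a=2\zeta(3)-5\ln(1-2\lambda)$, and the condition holds for all $\hat g\le1/2$.

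### C. Scaling laws near the separatrix

Let $L=1+|\ln k|$. The constants $C$, and those implicit in $O(\cdot)$, depend only on the local flow.

Consider first any trajectory while it stays in the strip with $Z\ge Z_{\min}/2$. Then $g=O(k^2)$ is integrable in $t$, and Gronwall's inequality applied to (3.9) shows that $X$ and $Y$ are bounded. It follows that

$$
\lambda_s=O(k^{-2}),\qquad \dot P=O(k^2),\qquad Q=O(L),\qquad c_s=O(k^{-2}). \tag{3.10}
$$

In particular the following limit exists:

$$
J\equiv\lim_{k\to0}P_k(s_c)/\hat Z>0 . \tag{3.11}
$$

The pair $(\rho_{ss},k^2Z_{ss})$ starts at zero. By (3.8) it obeys (3.9) with the additional sources $a''(k^2\lambda_s)^2+O(k^2L)$ and $b''(k^2\lambda_s)^2+O(k^2L)$. These are bounded, so the pair is $O(L)$. Its second equation then reads $\dot Y=2Y+O(1)$, whence $Y=O(1)$. We obtain

$$
\dot\rho_{ss}=a''(k^2\lambda_s)^2+O(k^2L),\qquad Z_{ss}=O(k^{-2}),\qquad c_{ss}=O(k^{-4}). \tag{3.12}
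$$

Since $a''>0$ and $t\le0$, this implies $-CL\le\rho_{ss}\le C$.

Next choose $k_1$ so small that, for such trajectories and $k\le k_1$, the following hold:

- $g|h|<1/2$;
- the total change of $Z$ is less than $Z_{\min}/4$;
- $|k^2Q|$ and the total change of $P$ are each less than $P_{\min}/4$.

Then choose a closed interval $S$ around $s_c$ whose trajectories have $|\lambda|<\frac14$, $Z\ge\frac34Z_{\min}$ and $P\ge\frac34P_{\min}$ for $k_1\le k\le1$. Below $k_1$, as long as they remain in the strip, they satisfy $Z\ge Z_{\min}/2$ and

$$
C^{-1}\le k^2\lambda_s\le C. \tag{3.13}
$$

Let $S_k\subset S$ be the maximal interval around $s_c$ whose trajectories remain in the strip down to $k$. By (3.13) its length is $O(k^2)$, so for small $k$ its endpoints are interior to $S$. The endpoint trajectories must touch an edge of the strip. They can do so only at the scale $k$ itself, because touching an edge forces an exit. Thus $\lambda_k$ maps $S_k$ increasingly onto $[-\frac14,\frac14]$. Combining (3.10)–(3.13), we find on $S_k$

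$$
P=\hat ZJ+O(k^2L),\qquad \rho_{ss}\le C-L/C. \tag{3.14}
$$

## IV. The radius of the $S^4$ solutions

We now look for stationary spheres of (3.5). Suppose that $\hat F'$ takes the value $s_c$ at $V_c$, and define $r_c$ by (1.3). Put

$$
\epsilon=\min_{V_c/2\le V\le2V_c}V\hat F''(V),\qquad \delta=k^2\,(L+1/\epsilon). \tag{4.1}
$$

We consider scales with

$$
k\ge4/r_c,\qquad \delta\le\delta_0, \tag{4.2}
$$

where $\delta_0>0$ is a small constant fixed by the local flow. The first condition stops the flow at the curvature scale of the sphere, below which the heat kernel expansion does not apply.

### A. Existence, uniqueness and stability

Let $s\in S_k$ and $kr\ge1$. Since $d\ln\hat V/ds=1/(\hat V\hat F'')$ and $|s-s_c|=O(k^2)$, we have $\hat V=V_c[1+O(\delta)]$. By (3.10), both $QE$ and $c_s$ are $O(k^2L)\,V$. With (3.14), eq. (3.4) takes the form

$$
J\sigma r^4\,[1+O(\delta)]=V_c\,[1+O(\delta)]. \tag{4.3}
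$$

In the same range, (3.12) and (3.14) give

$$
8\pi\Psi_{ss}=\rho_{ss}V-\tfrac12Z_{ss}E+8\pi c_{ss}-\hat Z/\hat F''\le V\,(C-L/C)<0, \tag{4.4}
$$

because a small $\delta_0$ makes $L$ large. So (3.4) has at most one root in $S_k$, and (3.5) is single-valued there.

With $y=r^2$, the metric-dependent part of $\Psi$ is $\sigma(\rho y^2-6Zy)/8\pi$. It has a stationary point at positive $y$ only if $\lambda>0$. This is a minimum, located at

$$
y(s)=\frac{3}{k^2\lambda_k(s)}\ge\frac{12}{k^2}. \tag{4.5}
$$

Stationary spheres are therefore the critical points of $\psi(s)=\Psi(s,y(s))$. Up to a positive factor, $\psi'$ is the left side of (4.3) minus the right side.

As $\lambda\to0^+$ we have $y\to\infty$, so $\psi'>0$. At $\lambda=1/4$, eq. (4.2) gives $y\le\frac34r_c^2$, so $\psi'<0$. Moreover
$$\psi''=\Psi_{ss}-\Psi_{sy}^2/\Psi_{yy}<0 .$$
There is thus exactly one critical point. At this point the second $y$-derivative of the action (3.5) is $\Psi_{yy}-\Psi_{sy}^2/\Psi_{ss}>0$.

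We have arrived at our main result.

*Assume (3.7) and (4.2). On the branch $s\in S_k$ the action (3.5) has exactly one stationary sphere. It is a nondegenerate minimum with respect to the radius, and*

$$
r(k)=r_c\,[1+O(\delta)]. \tag{4.6}
$$

*The constant in the error term does not depend on $\hat F$.*

To this accuracy the radius is independent of $k$ throughout (4.2). The result therefore does not depend on how precisely $k$ is identified with $1/r$.

### B. Connection with the initial action

The branch just found can be reached from $k=1$ without meeting a caustic, $\Psi_{ss}=0$, provided $V_c\hat F''(V_c)$ is below a constant fixed by the local flow.

To see this, fix $s=s_c$ and let $k\le k'\le1$. On spheres, (3.4) becomes
$$\sigma(Py^2-6Qy)=\hat ZV_c-8\pi c_s .$$
By (3.10) and (4.2) the right side is $\hat ZV_c[1+O(\delta)]$, and $Q=O(\delta\sqrt{V_c})$. There is a unique positive root. It is continuous in $k'$, and its volume lies between $V_c/C$ and $CV_c$. Along this path (3.12) gives

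$$
8\pi\Psi_{ss}\le CV_c-\hat Z/\hat F''(V_c), \tag{4.7}
$$

which is negative under the stated condition. At the final scale, (4.4) allows us to move from $s_c$ to the stationary value of $s$.

### C. Examples and comparison with the two-coupling flow

For $\hat F=\hat\lambda V+\frac12\hat uV\ln V$ we have $\epsilon=\hat u/2$ and

$$
r_c=(e\sigma J)^{-1/4}\exp\Big[\frac{s_c-\hat\lambda}{2\hat u}\Big]. \tag{4.8}
$$

For every $\hat\lambda<s_c$, all conditions of this section hold at $k=4/r_c$ once $\hat u$ is small enough. The bare cosmological constant has only to satisfy an inequality. The classical formula (1.2) is the case $s_c=0$, $J=1$.

Two other choices show the range of (1.3):

$$
\begin{aligned}
\hat F'&=\hat\lambda+\hat wV: & V_c&=(s_c-\hat\lambda)/\hat w,\\
\hat F'&=\hat\lambda+\hat u\ln\ln V: & V_c&=\exp\exp\big[(s_c-\hat\lambda)/\hat u\big].
\end{aligned} \tag{4.9}
$$

The first gives only $r_c\propto\hat w^{-1/4}$, in line with the weak effect of the $V^2$ term seen in [6]. The second gives a doubly exponential radius. In that case $V_c\hat F''(V_c)=\hat u/\ln V_c$ is automatically small.

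We now compare (4.8) with [6], taking $G$ constant as in Section III.B and either the sharp or the optimized cutoff. For both, $a'$ is positive and strictly increasing on $\lambda<1/2$. The projected equations of [6] are

$$
\partial_t\bar\lambda=Gk^4a,\qquad \partial_t\bar u=Gk^2a'\,\bar u,
$$

with $a$ and $a'$ evaluated at $(\bar\lambda+\bar u/2)/k^2$. For $\hat u\to0$ they reduce to the local flow and its linearization.

Let $\Lambda_0(s)$ be the renormalized cosmological constant of the local flow, for $s\le s_c$. Then $\bar\lambda_0\to\Lambda_0(\hat\lambda)$ and $\bar u_0/\hat u\to\Lambda_0'(\hat\lambda)$. Eq. (1.2) yields

$$
2\hat u\ln r_{\rm proj}\to s_N-\hat\lambda,\qquad s_N=\hat\lambda-\frac{\Lambda_0(\hat\lambda)}{\Lambda_0'(\hat\lambda)}. \tag{4.10}
$$

Thus the projection replaces the root $s_c$ of $\Lambda_0$ by its first Newton iterate. The derivative $\Lambda_0'=\exp(-\int_{-\infty}^0ga'\,dt)$ is positive. It decreases strictly with $s$, because $\lambda$, and hence $a'$, increases with $s$. So $\Lambda_0$ is strictly concave and $s_N<s_c$. We conclude that

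$$
\frac{r_c}{r_{\rm proj}}=\exp\Big[\frac{s_c-s_N+o(1)}{2\hat u}\Big]. \tag{4.11}
$$

The two-coupling flow underestimates the radius by a factor exponentially large in $1/\hat u$.

## V. Connection to the non-Gaussian fixed point

We specialize to pure gravity with running $G$ and the optimized cutoff [16], for which $\Phi^p_n(w)=1/[n!\,(1+w)^p]$. With $q=1/(1-2\lambda)$,

$$
a=\frac{5q-4}{2\pi},\qquad b=\frac{9q^2-5q+7}{3\pi},\qquad h'=\frac{-18q^3+29q^2-7}{3\pi}. \tag{5.1}
$$

### A. The separatrix up to the Planck scale

On $0\le\lambda\le1/8$, that is $1\le q\le4/3$, both $a'$ and $b'$ are positive. So is $h'$, which is concave in $q$ and positive at both ends. Hence

$$
\frac1{2\pi}\le h\le\frac{47}{72\pi}<\frac14,\qquad 0<b\le\frac{49}{9\pi}<2. \tag{5.2}
$$

The GFP is a saddle of (3.2). As $k$ increases, one trajectory leaves it into $g>0$, tangent to $\lambda=g/8\pi$. By (5.2), it cannot cross $\lambda=0$ or $\lambda=1/8$ while $g\le1$, and $g$ rises monotonically to $1$. Also $\dot\lambda>0$ throughout, since at a first zero we would have $\ddot\lambda=\dot gh>0$.

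Given $\hat g\le1$, we place $k=1$ at $g=\hat g$ and call the value of $\lambda$ there $s_c$. Since $\partial_t\ln Z=gb$ is positive and integrable, $Z$ decreases to a limit $Z_0>0$ as $k\to0$. Since $a$ increases along the trajectory, $\rho=\int_0^kk'^3a\,dk'$ obeys

$$
\frac{k^4}{8\pi}<\rho<\frac{k^4a}{4}. \tag{5.3}
$$

It remains to bound $P$. The pair $(k^4a-4\rho,\;k^2b-2Z)$ solves the same linear system as $(P,Q)$, as one checks using (3.2). Their Wronskian

$$
\Omega=(k^4a-4\rho)\,Q+Z(2-gb)\,P \tag{5.4}
$$

satisfies $\dot\Omega=g(a'-\lambda b')\Omega$ and starts at $\hat Z^2[2-\hat gb(s_c)]>0$. It therefore has a positive lower bound for $k\le1$.

At any zero of $Q$, eq. (5.4) gives $P>0$, so $\dot Q=b'P/Z>0$. Since $Q=0$ at $k=1$, it follows that $Q<0$ for all $k<1$. Eqs. (5.3) and (5.4) now give $P\ge\Omega/2\hat Z$. This proves (3.7).

Letting $k\to0$ in (5.4) and using $\hat Z/Z_0=\exp\int gb\,dt$, we find

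$$
\frac{\hat g}{8\pi}<s_c<\frac18,\qquad J=\Big[1-\tfrac12\hat g\,b(s_c)\Big]\exp\Big[-\int_{-\infty}^0g\,h'(\lambda)\,dt\Big]<1. \tag{5.5}
$$

These bounds give explicit values for data specified at the Planck scale, $\hat g=1$. For the $V\ln V$ action with $\hat\lambda=0.01$ and $\hat u=10^{-4}$, the classical radius is less than $18$, whereas $r_c>10^{64}$. For the second action in (4.9), $\hat\lambda=-1$ and $\hat u=0.15$ give $r_c>10^{110}$.

### B. The limit $k\to\infty$

With $z=1/g$, eq. (3.2) becomes

$$
\dot\lambda=-2\lambda+h/z,\qquad \dot z=b-2z, \tag{5.6}
$$

on $\lambda<1/2$, $z>0$. A fixed point requires $z=b/2$ and $18q^3-43q^2+36q-14=0$. This cubic is monotonic, and its root is $q\approx1.3202$. Thus $\lambda_*\approx0.121$ and $g_*\approx1.17$.

The stability matrix has trace $-4+2h'/b\approx-3.74$ and determinant $4+4(\lambda b'-h')/b\approx5.44$. The fixed point is therefore UV-attractive, with exponents $\theta=\theta'\pm i\theta''\approx1.87\pm1.40\,i$. It is the known NGFP of this scheme [17].

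Every trajectory of (5.6) converges to it. Indeed, $b>2/\pi$ and $a>-2/\pi$ imply $h>0$ for $\lambda\le-1$, while $h\to-\infty$ as $\lambda\to1/2$. So $\lambda$ stays in a compact interval as $t$ increases, and then $z$ stays in a compact subset of $(0,\infty)$. Furthermore

$$
\partial_\lambda(z^{-2}\dot\lambda)+\partial_z(z^{-2}\dot z)=\frac{h'-2b}{z^3}=-\frac{18q^3-11q^2-10q+21}{3\pi z^3}<0. \tag{5.7}
$$

The sign follows because the polynomial is positive for $0<q\le1$ and increasing for $q\ge1$. Dulac's criterion excludes closed orbits, and the Poincaré–Bendixson theorem gives convergence. The rate is $O(k^{-\theta'})$, uniformly on compact sets of initial data.

We can now continue the nonlocal action to $k>1$. Caustics may form there, so a branch of (3.5) has to be selected. Choose an interval $[s_-,s_+]$ of slopes of $\hat F$ with $s_-<s_c<s_+<1/2$, and set

$$
{\cal F}_k(V,E)=\max_{s_-\le s\le s_+}\Psi_k(s;V,E),\qquad k\ge1. \tag{5.8}
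$$

At $k=1$ this is the initial action, with $\hat F$ continued linearly beyond the slopes $s_\pm$. An upper limit on the slope is required in any case by the pole at $\lambda=1/2$. The continuation does not affect Section IV, which involves only slopes near $s_c$.

The function (5.8) is defined for all $k\ge1$, $V$ and $E$, and it is locally Lipschitz. Wherever it is differentiable, its derivatives equal those of $\Psi$ at a maximizing $s$. It therefore solves (2.2) at all such points, that is, almost everywhere.

The quantities $\lambda_k(s)$, $g_k(s)$ and $c_k(s)-\gamma(\lambda_*)t$ converge uniformly in $s$ at the rate $k^{-\theta'}$. With $\tilde V=k^4V$ and $\tilde E=k^2E$, we obtain

$$
\Big|{\cal F}_k-\frac{2\lambda_*\tilde V-\tilde E}{16\pi g_*}-\gamma(\lambda_*)\,t-{\rm const}\Big|\le C'k^{-\theta'}\,(1+\tilde V+|\tilde E|). \tag{5.9}
$$

*Up to a field-independent term, the nonlocal trajectories which produce the radius (1.3) emanate from the NGFP.*

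The linearized flow shows why this is possible. Let $\mathbf B$ be the stability matrix of the couplings conjugate to $\tilde I=(\tilde V,\tilde E)$. Perturbations of the NGFP obey
$$\partial_t\,\delta{\cal F}=\sum_j\Big(\sum_i\tilde I_i\mathbf B_{ij}+\gamma_j\Big)\frac{\partial\,\delta{\cal F}}{\partial\tilde I_j},$$
where $\gamma_j$ are the derivatives of $\gamma$ with respect to those couplings. If $\mathbf Bv=-\theta v$, then $\xi=\sum_jv_j(\tilde I_j-\gamma_j/\theta)$ has exponent $\theta$. The operator is of first order, so $\xi^m\bar\xi^n$ has exponent $m\theta+n\bar\theta$. All these multi-local perturbations are relevant.

## VI. The basin of the $\sqrt V$ fixed points

We return to constant $G$, in the setting of Section III.B. In terms of $f_k(\vartheta)=k^2F_k(V)$ and $\vartheta=k^4V$, ref. [6] found the fixed points $f_*=\upsilon\sqrt\vartheta$. Ref. [7] suggested, from a linear analysis, that they can be reached without fine-tuning. We can now test this in the nonlinear flow.

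Suppose that $f_k'(\vartheta)\to\upsilon/(2\sqrt\vartheta)$ as $k\to0$ for one value $\vartheta>4\upsilon^2$, at points reached by characteristics from $k=1$. We do not assume convexity.

Since $f_k'=\lambda$, we have $|\lambda|<1/4$ for small $k$. At constant $G$ the trajectories are ordered by $s$, so the characteristic through $V=\vartheta/k^4$ has $s\in S_k$. Eqs. (3.4), (3.10) and (3.14) give

$$
\hat V=JV\,[1+O(k^2L)],\qquad k^2\lambda=J(s-s_c)+O(k^4L). \tag{6.1}
$$

As $k\to0$, $\hat V$ runs continuously through all large values. Using $s=\hat F'(\hat V)$ we find

$$
\hat F'(V)=s_c+\frac{\upsilon}{2\sqrt{JV}}+o(V^{-1/2}),\qquad V\to\infty. \tag{6.2}
$$

Conversely, suppose that (6.2) holds. By (6.1), the characteristic starting at $\hat V=J\vartheta/k^4$ arrives at the scale $k$ with $k^4V\to\vartheta$ and $\lambda\to f_*'(\vartheta)$.

Eq. (6.2) thus characterizes the attracted initial data. Their asymptotic slope must equal $s_c$ exactly. Reaching a $\sqrt V$ fixed point requires the same tuning as reaching the GFP in the Einstein-Hilbert truncation.

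## VII. Discussion and Conclusions

We have solved the nonlocal flow (2.2) as an envelope of Einstein-Hilbert trajectories. The solution gives a simple picture of the RG improved Taylor-Veneziano mechanism. As the volume varies, the slope $\hat F'$ scans the bare cosmological constant. Einstein's equation selects the volume at which this slope meets the separatrix, and a slowly growing slope meets it only at an enormous volume. The result (1.3) holds for any convex initial function satisfying (4.2) and allows Newton's constant to run. In pure gravity it is realized on trajectories which start at the NGFP.

These statements concern the truncated Euclidean equation (2.2). Higher-derivative couplings and the scale derivative of $Z$ in the cutoff are omitted. We have not evaluated the constants in the error bounds, nor excluded further stationary points with $s\notin S_k$. Above $\hat k$ the solution may have kinks. Since the nonlocal couplings are relevant at the NGFP, they are free parameters: the mechanism accounts for a very large radius without predicting its value.

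The construction (3.3)–(3.6) uses only that the flow is affine in the invariants at fixed effective couplings. It therefore carries over to functions of any finite set of local invariants. Extending the IR estimates to such truncations and finding a Lorentzian formulation remain open.

## Appendix: The cutoff of the constant conformal mode

Let $G$ be constant, and give the constant mode $\nu$ times the cutoff used in [6]. With $x=\sqrt V$, the right side of (2.2) acquires the term

$$
\Delta_\nu=\frac{\nu k^2}{\nu k^2-\partial_x^2F_k},\qquad \partial_x^2F_k=2F_k'+4VF_k''. \tag{A.1}
$$

Ref. [6] has $\nu=1$, and the main text has $\nu=0$.

*The choice $\nu=1$ is incompatible with a stable sphere at $k=0$.* The $V\ln V$ initial data have $\partial_x^2\hat F<1$ wherever $\hat F'<\frac12-\hat u$. A regular solution cannot cross the pole of (A.1), so $\partial_x^2F_k<k^2$ on every connected domain containing such data. Any limit $F_0$ on an interval is then concave in $x$. So is the action of the sphere, $(F_0-6\sqrt\sigma\,x)/8\pi G$, which consequently has no strict minimum.

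The projected solution of [6] has $\partial_x^2F_k=6/r^2+2\bar u_k$ at its minimum. It passes through the pole near $k^2=2\bar u_k$, which the projection does not detect. The origin of the pole is that the Hessian of this mode is positive at a minimum, while the cutoff with $\nu=1$ keeps the negative sign of the conformal sector. The usual rule that the two signs should agree [2] calls for $\nu<0$.

*A cutoff of the right sign gives the same radius as $\nu=0$.* For $\nu=-1$ and convex $F_k$, we have $0<\Delta_\nu\le2$ in the strip. More generally, let $F_k$ solve (2.2) with any uniformly bounded extra term $\Delta$ and the same initial data. We assume that $F_k$ is $C^2$ with $F_k''>0$, and that at each scale $k'\in[k,1]$ its slope takes all values $\Lambda_{k'}(s)$, $s\in S_k$. We do not prove existence for the modified equation, but show that every such solution has a sphere of radius (4.6).

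Let $w_k(p)=F_k(V)-pV$ at $F_k'(V)=p$, so that $V=-w_k'(p)$. Along a local trajectory the terms proportional to $V$ cancel, and

$$
\frac{d}{dt}\,w_k\big(\Lambda_k(s)\big)=8\pi G\,(\gamma+\Delta). \tag{A.2}
$$

On $|p|\le k^2/4$, $w_k$ therefore differs by $O(L)$ from the function $8\pi G(W+c_k)$ belonging to $\Delta=0$. Under (4.2), eqs. (3.10) and (3.14) show that the latter has $p$-derivative $-(V_c/J)[1+O(\delta)]$.

Since $w_k$ is concave, its derivative at $|p|\le k^2/5$ lies between the difference quotients with steps $\pm k^2/20$. Hence

$$
V=\frac{V_c}{J}\,[1+O(\delta)]+O(L/k^2)=\frac{V_c}{J}\,[1+O(\delta)]. \tag{A.3}
$$

On this interval $0<3/r^2\le\frac3{16}k^2[1+O(\delta)]<k^2/5$. The field equation $p=3/r^2$ has a solution there by the intermediate value theorem, and its radius is $r_c[1+O(\delta)]$.
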